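# A short proof of cohomological rigidity under the separable circuit condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Ma and Wang proved that a flag homology sphere satisfying the separable circuit condition is determined by the bigraded cohomology ring of its moment-angle manifold. They deduced that topological toric manifolds over such a sphere are cohomologically rigid. We give a short proof using Hochster's formula and the Leibniz rule. It also gives a stronger theorem: the complex need not be a sphere, and the bigrading is not needed.

## 1. Introduction

Let $K$ be a finite simplicial complex with vertex set $V$, and let $\mathcal Z_K$ be its moment-angle complex. Write $K_J$ for the full subcomplex on $J\subset V$. A *non-edge* is a pair of vertices that is not a face. The complex is *flag* if all its minimal non-faces are non-edges.

**Definition** [FMW, Definition 3.4]. Let $K$ be a flag complex with at least three vertices, each of which lies in a non-edge. It satisfies the *separable circuit condition* (SCC) if, for every non-edge $g$ and every vertex $v\notin g$, there is a set $C\supset g$ such that $v\notin C$, the complex $K_C$ is a circle, and $K_{(C\setminus g)\cup v}$ is disconnected.

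The last requirement says that one of the two arcs of $K_{C\setminus g}$ contains no neighbour of $v$.

### Known results

Let $K$ be a flag homology sphere satisfying the SCC. Fan, Ma and Wang [FMW, Theorem 3.13] proved that the graded ring $H^*(\mathcal Z_K;\Bbbk)$, over a field $\Bbbk$, determines $K$ among flag complexes that are not cones. Their main theorems follow from this:

- The bigraded ring $H^*(\mathcal Z_K)$ determines $K$ among all complexes that are not cones. Hence it determines $\mathcal Z_K$ among moment-angle manifolds [FMW, Theorem 3.11, Corollary 3.12].
- Topological toric manifolds over $K$ are cohomologically rigid [FMW, Theorem 5.1].

For 2-spheres these results go back to [FMW15] and [BEMPP], and there the bigrading is not needed. Erokhovets [E] noted that in higher dimensions it was unknown whether the graded ring detects flagness. Without hypotheses on $K$, cohomological rigidity of toric manifolds fails [FGIL].

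The only proof in all dimensions that I know of occupies Section 4 and Appendices A–D of [FMW]. It recognises in turn the classes of non-edges, circuits, disconnected triples, subspheres and vertex links. Its tools are the cohomology of real moment-angle complexes, a "factor index", nilpotence length, Poincaré and Alexander duality, and a case analysis of annihilators.

### What is new

We give a much shorter proof of the following stronger statement.

**Theorem 1.** *Let $\Bbbk$ be a field, $K$ a flag complex satisfying the SCC, and $L$ any simplicial complex. If $H^*(\mathcal Z_K;\Bbbk)\cong H^*(\mathcal Z_L;\Bbbk)$ as graded rings, then $L$ is isomorphic to the join of $K$ with a possibly empty simplex. In particular, if $L$ is not a cone, then $K\cong L$, and this isomorphism induces a homeomorphism $\mathcal Z_K\cong\mathcal Z_L$.*

We do not assume that $K$ is a sphere, that $L$ is flag, or that the isomorphism is bigraded. Integral isomorphisms are covered by tensoring with $\mathbb Q$. So Theorem 1 contains [FMW, 3.11–3.13], and it shows that every flag complex with the SCC is $B$-rigid. The toric theorem follows quickly.

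**Theorem 2** [FMW, Theorem 5.1]. *Let $M$ and $M'$ be topological toric manifolds, and suppose that the sphere underlying $M$ is flag and satisfies the SCC. Then $H^*(M;\mathbb Z)\cong H^*(M';\mathbb Z)$ as graded rings if and only if $M$ and $M'$ are weakly equivariantly homeomorphic.*

The new idea is to recover the graph of non-edges directly, using derivations. Each non-edge $e$ gives a class $a_e$ of degree 3, and two non-edges $e,f$ with a common vertex give a class $b_{ef}$ of degree 4. We show that *every* derivation of degree $-1$ sends $b_{ef}$ into the span of $a_e$ and $a_f$. This property is preserved by isomorphisms, and it detects the common vertex. Circuits, subspheres and links never have to be recognised.

Several ingredients have precedents:

- The classes of Lemma 3 and the rank comparison of Step 1 come from [FMW15, FMW].
- The derivations $\partial_v$ were studied by Amelotte and Briggs [AB]; see also [LPSS].
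- Step 4 is the easy part of Whitney's theorem on line graphs [W].
- Section 4 uses the change of rings of [CPS] and the unique factorisation argument of [FMW].

We prove all of these in the form needed. Section 5 is an addendum that corrects the corollary about toric varieties in [FMW].

## 2. The cohomology ring

In this section $K$ is an arbitrary complex, with face ring $\Bbbk[K]$ generated by $x_v$, $v\in V$. We use the standard description [BP, §§3.2, 4.5]

$$A=A(K):=H^*(\mathcal Z_K;\Bbbk)=H\Big(\textstyle\bigwedge[y_v:v\in V]\otimes\Bbbk[K],\,d\Big),$$

where $\deg y_v=1$, $\deg x_v=2$ and $dy_v=x_v$. The multigrading gives Hochster's decomposition

$$A=\bigoplus_{J\subset V}A_J,\qquad A^p_J\cong\widetilde H^{\,p-|J|-1}(K_J;\Bbbk).\tag{1}$$

We have $A_IA_J\subset A_{I\cup J}$, and $A_IA_J=0$ if $I\cap J\ne\emptyset$. For disjoint $I$ and $J$, the product is induced up to sign by the inclusion $K_{I\cup J}\subset K_I*K_J$.

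Call a nonzero element of some $A^p_J$ *pure*, with *support* $J$. If $z$ is pure, the ideals $zA$ and $\operatorname{Ann}(z)$ are spanned by pure elements. The support of any pure element of $zA$ contains the support of $z$.

**Derivations.** The operator $\partial_v=\partial/\partial y_v$ anticommutes with $d=\sum_u x_u\partial_u$. It therefore induces a derivation of $A$ of degree $-1$:

$$\partial_v(zw)=(\partial_vz)\,w+(-1)^{\deg z}z\,\partial_vw.$$

It kills $A_J$ if $v\notin J$. If $v\in J$, it is, up to sign, the restriction $\widetilde H^*(K_J)\to\widetilde H^*(K_{J\setminus v})$. Indeed, (1) identifies the cochain dual to an oriented face $(v_0,\dots,v_i)$ of $K_J$ with

$$x_{v_0}\cdots x_{v_i}\,\partial_{v_0}\cdots\partial_{v_i}\prod_{u\in J}y_u .$$

The operator $\partial_v$ kills this element if $v$ lies in the face. Otherwise it replaces $J$ by $J\setminus v$, with a sign depending only on $i$, $v$ and $J$.

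**Degrees 3 and 4.** Regard $\widetilde H^0(K_J)$ as the space of locally constant functions modulo constants. By (1), $A^2=0$, and $A^3$ has a basis $\{a_e\}$ indexed by the non-edges. Here $a_e\in\widetilde H^0(K_e)$ is the indicator function of a chosen vertex of $e$.

Also $A^4=\bigoplus_{|J|=3}\widetilde H^0(K_J)$. Say that two non-edges $e,f$ *touch* if they share exactly one vertex. In that case let $b_{ef}\in\widetilde H^0(K_{e\cup f})$ be the indicator function of that vertex. Its restrictions to the three pairs in $e\cup f$ are $\pm a_e$, $\pm a_f$ and $0$.

The classes $b_{ef}$ span $A^4$. More precisely, let $|J|=3$.

- If $J$ contains at most one non-edge, then $A^4_J=0$.
- If $J$ contains exactly two non-edges $e,f$, then $A^4_J=\Bbbk b_{ef}$.
- If $J$ contains three non-edges $e,f,g$, we say that they form a *triangle*. Then $b_{ef}+b_{eg}+b_{fg}=0$, and any two of these classes form a basis of $A^4_J$.

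## 3. Proof of Theorem 1

From now on $K$ is flag and satisfies the SCC. Circuits enter the proof only through the first lemma.

**Lemma 3.** *Let $g$ be a non-edge and $v\notin g$ a vertex. There are a set $C\supset g$ with $v\notin C$ and a pure class $\lambda$ with support $(C\setminus g)\cup v$ such that $a_g\,\partial_v\lambda$ and $a_g\lambda$ are nonzero. These two products have supports $C$ and $C\cup v$, respectively.*

*Proof.* Take $C$ from the SCC. Let $\lambda\in\widetilde H^0(K_{(C\setminus g)\cup v})$ be the indicator function of an arc of $K_{C\setminus g}$ containing no neighbour of $v$. Exactly one edge joins this arc to the chosen vertex of $g$. Up to sign, $a_g\,\partial_v\lambda$ is the class of the cochain dual to that edge of the circle $K_C$, so it is nonzero. Since $\partial_v(a_g\lambda)=-a_g\,\partial_v\lambda$, also $a_g\lambda\neq0$. ∎

**Lemma 4.** *Let $g$ be a non-edge. Let $z=a_e$ with $e\ne g$, or $z=b_{ef}$ with $e,f\ne g$. Then there is a pure class $\nu$ with $z\nu=0$ and $a_g\nu\notin zA$.*

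*Proof.* Let $J$ be the support of $z$. Choose $v\in J\setminus g$, and take $C$ and $\lambda$ from Lemma 3. Then $z\lambda=0$, because both supports contain $v$. If $J\not\subset C\cup v$, then $\nu=\lambda$ works.

Suppose $J\subset C\cup v$, and take $\nu=\partial_v\lambda$. The support $C$ of $a_g\nu$ omits $v$, so $a_g\nu\notin zA$. The class $\partial_vz$ is either $0$ or $\pm a_h$, where $h=J\setminus v$ is $e$ or $f$. In the second case $h\subset C$ and $h\neq g$, so $h$ meets the support of $\lambda$. In both cases $(\partial_vz)\lambda=0$. Applying $\partial_v$ to $z\lambda=0$ now gives $z\nu=0$. ∎

Let $\phi\colon A=A(K)\to A(L)$ be a graded ring isomorphism. It acts on $A^0=\Bbbk$ by a field automorphism. Composing with the map induced by the inverse automorphism of the coefficients, we may assume that $\phi$ is $\Bbbk$-linear.

### Step 1. Non-edges

*There is a bijection $e\mapsto e'$ from the non-edges of $K$ to those of $L$ such that $\phi(a_e)\in\Bbbk^\times a_{e'}$.*

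Put $r(a)=\dim aA$. Let $a=\sum t_ga_g$ with $t_e\ne0$. We claim that $r(a)\ge r(a_e)$ in any complex, and that in $K$ the inequality is strict unless $a\in\Bbbk a_e$.

Number the vertices $1,\dots,m$ so that $e=\{m-1,m\}$, and order the subsets $J$ by $\sum_{v\in J}2^v$. The *leading term* of a nonzero class is its nonzero component in $A_J$ with $J$ largest. The leading terms of the elements of $aA$ span a space $W$ of dimension $r(a)$, namely the associated graded space of $aA$.

For pure $\nu$, the leading term of $a\nu$ is $t_ga_g\nu$, where $g$ is the largest non-edge for which this product is nonzero. Since $e$ is the largest pair, $W\supset a_eA$. This proves the inequality. Suppose now that we are in $K$ and $a\notin\Bbbk a_e$. Let $g$ be the largest non-edge other than $e$ with $t_g\ne0$. Lemma 4 with $z=a_e$ gives an element $a_g\nu\in W\setminus a_eA$. This proves the claim.

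Now fix $e$ and write $\phi(a_e)=\sum s_ha_h$. Since $a_e=\sum s_h\phi^{-1}(a_h)$, there is an $h$ with $s_h\neq0$ such that $a_e$ has nonzero coefficient in $a=\phi^{-1}(a_h)$. The claim for $L$ gives

$$r(a_e)=r(\phi(a_e))\ge r(a_h)=r(a).$$

The claim for $K$ then forces $a\in\Bbbk a_e$. Put $e'=h$. This defines a bijection because $\phi$ is bijective in degree 3.

### Step 2. Touching is preserved

*If $e,f$ touch, then $e',f'$ touch and $\phi(b_{ef})\in\Bbbk^\times b_{e'f'}$.*

Put $b=b_{ef}$. Let $D$ be any derivation of $A$ of degree $-1$, and write $Db=\sum t_ga_g$. Given $g\ne e,f$, take $\nu$ from Lemma 4 with $z=b$. Applying $D$ to $b\nu=0$ gives $(Db)\nu\in bA$. The component $t_ga_g\nu$ of $(Db)\nu$ therefore lies in $bA$, so $t_g=0$. Thus $Db\in\langle a_e,a_f\rangle$.

Taking $D=\phi^{-1}\partial_w\phi$, we obtain

$$\partial_w\phi(b)\in\langle a_{e'},a_{f'}\rangle\quad\text{for every vertex $w$ of $L$.}\tag{2}$$

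Let $c$ be a nonzero component of $\phi(b)$. It is a nonconstant function on a three-element set $J$. For $w\in J$, its restriction to $J\setminus w$ is, up to sign, a component of $\partial_w\phi(b)$. By (2), $c$ is constant on every pair in $J$ other than $e'$ and $f'$.

A nonconstant function on three points is nonconstant on at least two pairs. Hence $J=e'\cup f'$, and $c$ is constant on the third pair. So $e',f'$ touch, $c$ is the only nonzero component of $\phi(b)$, and it is a multiple of $b_{e'f'}$.

### Step 3. Triangles, and the converse of Step 2

*(a) Let $e,f,g$ be distinct non-edges such that $e$ touches $f$ and $g$. Then $e,f,g$ form a triangle if and only if $e',f',g'$ do.*

Suppose $e,f,g$ form a triangle. The pure classes $\phi(b_{ef})$, $\phi(b_{eg})$, $\phi(b_{fg})$ sum to zero, so they have the same support. Hence $e',f',g'$ form a triangle.

For the converse, write $e\cup f=e\cup u$ and $e\cup g=e\cup v$. In any complex,

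$$a_e\operatorname{Ann}(b_{ef})=\bigoplus_{J\ni u}(a_eA\cap A_J).\tag{3}$$

To see this, let $\nu$ be pure with $a_e\nu\ne0$. If the support of $\nu$ contains $u$, then $b_{ef}\nu=0$. If it does not, then $\partial_u(b_{ef}\nu)=\pm a_e\nu\ne0$, so $b_{ef}\nu\neq0$.

Suppose $e',f',g'$ form a triangle. Then (3) in $L$ gives $a_{e'}\operatorname{Ann}(b_{e'f'})=a_{e'}\operatorname{Ann}(b_{e'g'})$. By Steps 1 and 2, $a_e\operatorname{Ann}(b_{ef})=a_e\operatorname{Ann}(b_{eg})$. By (3) in $K$, the support of a pure element of $a_eA$ contains $u$ if and only if it contains $v$.

Lemma 3, applied to $e$ and $v$, provides such elements with supports $C$ and $C\cup v$, where $v\notin C$. So $u\notin C$ and $u\in C\cup v$. Hence $u=v$, and $e,f,g$ form a triangle.

*(b) If $f',g'$ touch, then $f,g$ touch.*

Put $J=f'\cup g'$. By Step 2 and the surjectivity of $\phi$, the space $A^4_J(L)$ is spanned by the classes $b_{p'q'}$ for which $p,q$ touch and $p'\cup q'=J$. Suppose $f,g$ do not touch. Then $J$ must contain a third non-edge $e'$, so $A^4_J(L)$ has dimension 2, and $e$ must touch both $f$ and $g$. By (a), $e,f,g$ form a triangle. So $f,g$ touch, a contradiction.

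### Step 4. Vertices

Call a family of non-edges a *star* if its members have a common vertex. Equivalently, its members touch pairwise and the family is not a triangle. By Steps 2 and 3, the bijection $e\mapsto e'$ and its inverse preserve stars.

The vertices lying in at least two non-edges correspond bijectively to the maximal stars with at least two members. We therefore get a bijection $\psi$ between such vertices of $K$ and of $L$, with $v\in e$ if and only if $\psi(v)\in e'$.

It follows that $e$ and $e'$ have equally many vertices lying in no other non-edge. Match these arbitrarily. This extends $\psi$ to a bijection from $V$ to the set of vertices of $L$ that lie in a non-edge, with $\psi(e)=e'$ for all $e$. In particular,

$$\phi(a_e)\in\Bbbk^\times a_{\psi(e)}\quad\text{for every non-edge $e$ of $K$.}\tag{4}$$

### Step 5. $L$ is flag

Let $\widehat L\supset L$ be the flag complex with the same vertices and edges as $L$. By Step 4, $\widehat L=\psi(K)*\Delta$, where $\Delta$ is the simplex on the vertices lying in no non-edge. A full subcomplex of $\widehat L$ that meets $\Delta$ is a cone. So (1) gives

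$$\dim A^p(\widehat L)=\dim A^p(K)=\dim A^p(L)\quad\text{for all }p.$$

Suppose $L\ne\widehat L$, and let $s$ be the least number of vertices of a face in $\widehat L\setminus L$. For $p=2s-1$, compare the summands $\widetilde H^{2s-2-|J|}(L_J)$ and $\widetilde H^{2s-2-|J|}(\widehat L_J)$ of (1).

If $|J|>s$, they depend only on faces with fewer than $s$ vertices, so they agree. If $|J|\le s$, then $L_J=\widehat L_J$ unless $|J|=s$ and $J\in\widehat L\setminus L$. In that case $\widehat L_J$ is a simplex and $L_J$ is its boundary, so the summand is $\Bbbk$ for $L$ and $0$ for $\widehat L$. Hence $\dim A^p(L)>\dim A^p(\widehat L)$, a contradiction.

Thus $L=\psi(K)*\Delta$, which proves Theorem 1. ∎

## 4. Proof of Theorem 2

We recall the standard facts; see [IFM, §8] and [FMW, §2.6]. As a $T^n$-space, a topological toric $2n$-manifold $M$ is determined by a triangulated $(n-1)$-sphere $K$ and an integer matrix $\Lambda$ with columns $\ell_v\in\mathbb Z^n$, $v\in V$. The columns indexed by any facet form a basis of $\mathbb Z^n$. Explicitly, $M=(P_K\times T^n)/\!\sim$, where $P_K$ is the cone on $K$, and the circle subgroup defined by $\ell_v$ is collapsed over the face dual to $v$. Moreover

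$$H^*(M;\mathbb Z)=\mathbb Z[K]/(\theta_1,\dots,\theta_n),\qquad \theta_i=\sum_v\Lambda_{iv}x_v.$$

For any facet $\sigma$, the classes $x_v$ with $v\notin\sigma$ form a basis of $H^2(M;\mathbb Z)$. Every vertex is omitted by some facet, so every $x_v$ is primitive.

**Recovering $A$ from $H=H^*(M;\mathbb Q)$.** Take $\Bbbk=\mathbb Q$. By Reisner's theorem [R], $\mathbb Q[K]$ is Cohen–Macaulay of dimension $n$. Since $H$ is finite-dimensional, $\theta_1,\dots,\theta_n$ is a regular sequence.

Put $\eta_i=\sum_v\Lambda_{iv}y_v$, so that $d\eta_i=\theta_i$. Divide the differential algebra of Section 2 successively by the ideals $(\eta_i,\theta_i)$. Each ideal is acyclic, because $\theta_i$ is a nonzerodivisor at that stage. Hence $A$ is the cohomology of the Koszul algebra $\bigwedge[H^2]\otimes H$, which depends functorially on the graded ring $H$.

In this algebra, the cocycles of degree 3 form the kernel of the product $H^2\otimes H^2\to H^4$, and the coboundaries are the skew tensors. Thus

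$$A^3=\ker(\operatorname{Sym}^2H^2\to H^4),\qquad a_{\{u,v\}}=\pm x_ux_v.$$

In particular, the quadrics $x_ux_v$ indexed by the non-edges are linearly independent in the polynomial ring $\operatorname{Sym}H^2$.

**Under the SCC, every vertex $w$ has two non-neighbours.** A circle given by the SCC has at least four vertices, so it contains a non-edge $g\not\ni w$. The SCC for $(g,w)$ gives a circle that avoids $w$ and contains a non-neighbour $u$ of $w$. Let $f\ni u$ be a non-edge of that circle. The SCC for $(f,w)$ gives a non-neighbour $v\notin f$ of $w$.

**Conclusion.** Let $h\colon H^*(M;\mathbb Z)\to H^*(M';\mathbb Z)$ be a graded ring isomorphism, and let $K',\Lambda'$ be the data of $M'$. Then $h$ induces an isomorphism $\phi\colon A(K)\to A(K')$, which in degree 3 is the restriction of $\operatorname{Sym}^2h$. The sphere $K'$ is not a cone, so the map $\psi$ of Section 3 identifies $K'$ with $K$.

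Let $u,v$ be two non-neighbours of $w$. By (4), in the polynomial ring $\operatorname{Sym}H^2(M';\mathbb Q)$, the linear form $h(x_w)$ divides both $x'_wx'_u$ and $x'_wx'_v$. These quadrics are linearly independent, so unique factorisation makes $h(x_w)$ proportional to $x'_w$. Both classes are primitive, so $h(x_w)=\varepsilon_wx'_w$ with $\varepsilon_w=\pm1$.

The rows of $\Lambda$ form a basis of the lattice of linear relations among the $x_v$, and likewise for $\Lambda'$. Hence there is $U\in GL_n(\mathbb Z)$ with

$$\ell'_v=\varepsilon_vU\ell_v\quad\text{for all }v.\tag{5}$$

The circle subgroup defined by a vector does not depend on its sign. So $\mathrm{id}\times U\colon P_K\times T^n\to P_K\times T^n$ descends to a weakly equivariant homeomorphism $M\to M'$. The converse implication is clear. ∎

## 5. Addendum: toric varieties

Theorem 5.4 of [FMW] asserts that if $M$ and $M'$ in Theorem 2 are smooth compact toric varieties with isomorphic cohomology rings, then they are isomorphic as varieties. It is deduced from a theorem of Masuda whose statement was later corrected [HKM, §2.2]. The issue is the signs in (5). The assertion needs one more hypothesis.

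**Proposition 5.** *Let $X,X'$ be smooth compact toric varieties with isomorphic graded integral cohomology rings. Suppose that the sphere $K$ underlying $X$ is flag, satisfies the SCC, and is not a join of two nonempty complexes. Then $X\cong X'$ as varieties. The last hypothesis cannot be omitted.*

*Proof.* By (5), we may assume that both fans have underlying complex $K$, with ray generators $\ell_v$ and $\varepsilon_v\ell_v$ respectively.

A *flip* passes from a facet $\tau\cup u$ to the adjacent facet $\tau\cup v$. In both fans, the rays of $u$ and $v$ lie on opposite sides of the hyperplane spanned by $\tau$. So $\varepsilon_u=\varepsilon_v$, and we call this the sign of the flip.

A negative flip followed by a positive flip moves around a face of codimension two whose link is a $q$-gon with alternating signs. Project both fans along this face. We get two complete plane fans, with angles $\alpha_i$ and $\pi-\alpha_i$ respectively. Both sets of angles sum to $2\pi$, so $q=4$. Going the other way round the square replaces the two flips by a positive flip followed by a negative one.

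Any two facets $\sigma,\sigma'$ are connected by flips, and we can now arrange that all positive flips come first. The facet reached after them consists of the positive vertices of $\sigma'$ and the negative vertices of $\sigma$. Hence $K$ is the join of its full subcomplexes on the positive and on the negative vertices. By hypothesis all the signs are then equal, so the fans are isomorphic.

For a counterexample with a join, let $K_0$ be the 2-sphere dual to the fullerene with 15 faces. Both $K_0$ and $K_0*K_0$ are flag and satisfy the SCC [FMW, Examples 3.5, 3.6]. The complex $K_0$ is not a join, since each of its 15 vertices has at most 6 neighbours. Every 2-sphere with at most 18 vertices underlies a nonsingular complete fan [S]. Choose such a fan for $K_0$, with ray generators $\ell_v\in\mathbb Z^3$.

The automorphism group $G$ of this fan is finite. It does not contain $-1$, because 15 is odd. So we can choose $c\in\mathbb Z^3$ with $\gamma c\ne-c$ for all $\gamma\in G$. By completeness and averaging, there are $G$-invariant weights $t_v\ge0$ with $\sum t_v=1$ and $\sum t_v\ell_v=0$.

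Let $\Sigma_\pm$ be the fans over $K_0*K_0$ with ray generators $(\ell_v,0)$ for the first factor and $(\pm c,\ell_v)$ for the second. They are nonsingular and complete, being piecewise linear shears of the product fan. Changing the signs of the variables of the second factor identifies the two cohomology rings.

Isomorphic smooth compact toric varieties have isomorphic fans (see [HKM, §2.1]). An isomorphism $\Sigma_+\to\Sigma_-$ must preserve or swap the two join factors. It cannot swap them, because their rays span spaces of dimensions 3 and 4. So it acts on $\mathbb Z^3\times0$ by some $\gamma\in G$, and on the quotient lattice by an element of $G$. It therefore sends $\sum t_v(c,\ell_v)=(c,0)$ to $\sum t_v(-c,\ell_v)=(-c,0)$. This gives $\gamma c=-c$, a contradiction. ∎

## References

[AB] S. Amelotte, B. Briggs, *Cohomology operations for moment-angle complexes and resolutions of Stanley–Reisner rings*, arXiv:2304.08476.

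[BEMPP] V. Buchstaber, N. Erokhovets, M. Masuda, T. Panov, S. Park, *Cohomological rigidity of manifolds defined by 3-dimensional polytopes*, Russian Math. Surveys 72 (2017); arXiv:1610.07575.

[BP] V. Buchstaber, T. Panov, *Toric Topology*, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

[CPS] S. Choi, T. Panov, D. Y. Suh, *Toric cohomological rigidity of simple convex polytopes*, J. London Math. Soc. 82 (2010); arXiv:0807.4800.

[E] N. Erokhovets, *$B$-rigidity of the property to be an almost Pogorelov polytope*, arXiv:2004.04873.

[FGIL] X. Fu, T. Gong, S. O. Ivanov, Y. Li, *Cohomological non-rigidity of toric manifolds*, arXiv:2609.39707.

[FMW] F. Fan, J. Ma, X. Wang, *Cohomological rigidity of manifolds with torus actions: I*, arXiv:2004.03362. Statements and numbering refer to the arXiv version.

[FMW15] F. Fan, J. Ma, X. Wang, *$B$-rigidity of flag 2-spheres without 4-belt*, arXiv:1511.03624.

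[HKM] A. Higashitani, K. Kurimoto, M. Masuda, *Cohomological rigidity for toric Fano manifolds of small dimensions or large Picard numbers*, Osaka J. Math. 59 (2022), 177–215.

[IFM] H. Ishida, Y. Fukukawa, M. Masuda, *Topological toric manifolds*, Mosc. Math. J. 13 (2013); arXiv:1012.1786.

[LPSS] I. Limonchenko, T. Panov, J. Song, D. Stanley, *Double cohomology of moment-angle complexes*, arXiv:2112.07004.

[R] G. Reisner, *Cohen–Macaulay quotients of polynomial rings*, Adv. Math. 21 (1976), 30–49.

[S] Y. Suyama, *Simplicial 2-spheres obtained from non-singular complete fans*, arXiv:1409.3713.

[W] H. Whitney, *Congruent graphs and the connectivity of graphs*, Amer. J. Math. 54 (1932), 150–168.
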